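\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\spin}{\mathrm{Spin}^c}
\newcommand{\s}{\mathfrak s}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Half-integral finite surgeries and short vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Ni proved that only ten spherical space forms can result from half-integral surgery on a hyperbolic knot in $S^3$, and that such a knot shares its knot Floer homology with one of eight torus or cable knots. We give a short proof that can be checked by hand. Apart from a few small cases, the correction terms force the dual of the plumbing lattice to contain a vector of square length $\frac12\pm\frac1{2p}$, where $\frac p2$ is the slope, and these vectors are easy to list. The Casson--Walker invariant settles the small cases. We use neither a computer search nor lattice embeddings.
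\end{abstract}

\section{Introduction}

Let $K$ be a knot in $S^3$, and let $S^3_K(p/q)$ be the result of $\frac pq$ surgery on $K$. The surgery is called {\it finite} if this manifold has finite fundamental group, which by geometrization means that it is a spherical space form. When $K$ is hyperbolic, the Cyclic Surgery Theorem \cite{CGLS} allows a cyclic fundamental group only at integral slopes. Boyer and Zhang \cite{BZ} showed that every finite surgery slope of a hyperbolic knot has denominator at most $2$, and they conjectured that the denominator $2$ never occurs. Li and Ni \cite{LN} reduced this conjecture to ten cases. The purpose of this paper is to give a simpler proof of their theorem.

Manifolds are oriented, a minus sign reverses the orientation, and $\cong$ means orientation preserving homeomorphism. Following \cite{LN}, we write $T(k,l)$ for a torus knot, $[m,n;k,l]$ for its $(m,n)$ cable with winding number $n$, and $\T(p/q)$ for the $\frac pq$ surgery on the right-handed trefoil $T(3,2)$.

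\begin{thm}[Li--Ni]\label{thm:Main}
Let $K\subset S^3$ be a hyperbolic knot and $p>0$ an odd integer such that $S^3_K(p/2)$ is a spherical space form. Then $p/2$ appears in the table below. If $K'$ is the knot in the same row, then $K$ and $K'$ have the same knot Floer homology, and $S^3_K(p/2)\cong S^3_{K'}(p/2)$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$K'$ & $p/2$ & $S^3_{K'}(p/2)$\\
\hline
$T(5,2)$ & $17/2$ & $-\T(17/2)$\\
$T(5,2)$ & $23/2$ & $\T(23/3)$\\
$[11,2;3,2]$ & $43/2$ & $\T(43/8)$\\
$[11,2;3,2]$ & $45/2$ & $\T(45/8)$\\
$[13,2;3,2]$ & $51/2$ & $\T(51/8)$\\
$[13,2;3,2]$ & $53/2$ & $\T(53/8)$\\
$[19,2;5,2]$ & $77/2$ & $-\T(77/12)$\\
$[21,2;5,2]$ & $83/2$ & $\T(83/13)$\\
$[17,3;3,2]$ & $103/2$ & $\T(103/18)$\\
$[19,3;3,2]$ & $113/2$ & $\T(113/18)$\\
\hline
\end{tabular}
\end{center}
\end{thm}

The surgeries in the table belong to Bleiler and Hodgson's list \cite{BH} of finite surgeries on iterated torus knots.

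Li and Ni compare the correction terms of $S^3_K(p/2)$ with those of $\pm\T(p/q)$. They exclude large $p$ by estimates based on the recursion for lens spaces, and they treat the remaining $p$, which run into the thousands, by computer. Later, Issa and McCoy \cite{IM} solved the non-integral realization problem for a much larger class of Seifert fibered spaces. Their theorem covers the manifolds considered here, except those bounding a positive definite plumbing with central weight $2$. It rests on the changemaker obstruction, which goes back to Greene \cite{GrBraid} and uses Donaldson's theorem, on McCoy's work on alternating knots \cite{McUnknot,McNonint}, and on a further analysis of lattice embeddings.

We also start from the surgery formula for correction terms, but our main use of it is a single inequality: consecutive correction terms of $S^3_K(p/2)$ differ by less than $\frac32$. When the plumbing has central weight at least $3$, this produces a vector of square length about $\frac12$ in the dual lattice, for either orientation. As $\frac13+\frac15>\frac12$, the vector involves at most one leg of the plumbing, and its length then determines $p$. This gives the last eight rows of the table directly. Eleven small values of $p$ are left, and one Casson--Walker invariant decides each of them.

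Several ingredients come from earlier work. Ozsv\'ath and Szab\'o \cite{OSzUnknot} first compared the correction terms of half-integral surgeries with those of a definite lattice. The largest difference of correction terms along a homology class is the quantity in Ni and Wu's rational genus bound \cite{NWGenus}. The fact that orientations of a graph give shortest characteristic vectors appears in Greene's proof of \cite[Proposition~4.3]{GrTree}. The use of the Casson--Walker invariant as a surgery obstruction follows Boyer and Lines \cite{BL}.

The paper is arranged as follows. Section~\ref{sect:Pre} collects the facts about correction terms that we need. Section~\ref{sect:Strat} reduces Theorem~\ref{thm:Main} to two propositions, which are proved in Sections~\ref{sect:Large} and~\ref{sect:Small}.

\section{Preliminaries on correction terms}\label{sect:Pre}

Let $Y$ be a rational homology sphere. To each $\s\in\spin(Y)$, Ozsv\'ath and Szab\'o \cite{OSzAbGr} associate a correction term $d(Y,\s)\in\mathbb Q$. It is invariant under conjugation of $\s$, and $d(-Y,\s)=-d(Y,\s)$. If $|H_1(Y)|$ is odd, there is exactly one self-conjugate Spin$^c$ structure, which we call $\s_0$. Spherical space forms are L-spaces \cite{OSzLens}.

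Suppose that $K$ has genus $g>0$ and that $Y=S^3_K(p/2)$ is an L-space, with $p>0$ odd. Write the symmetrized Alexander polynomial as $\Delta_K(T)=\sum a_jT^j$, and put $t_i=\sum_{j\ge1}ja_{i+j}$ for $i\ge0$. The $t_i$ determine $\Delta_K$, and $\Delta_K$ determines the knot Floer homology of $K$ \cite{OSzLens}. By \cite{OSzGenus,OSzLens,OSzRatSurg},
\begin{equation}\label{eq:t}
t_i-t_{i+1}\in\{0,1\},\qquad t_i=0\iff i\ge g,\qquad \frac p2\ge 2g-1.
\end{equation}

The surgery formula of \cite{OSzRatSurg} (see also \cite[Proposition~1.6]{NWCosmetic}), together with the correction terms of lens spaces \cite[Proposition~4.8]{OSzAbGr}, gives an affine identification of $\spin(Y)$ with $\Z/p\Z$ such that
$$
d(Y,i)=\frac{(2i-p-1)^2}{8p}-\frac{1+(-1)^i}4-2t_{\lfloor\min\{i,\,p+1-i\}/2\rfloor},\qquad 0\le i<p.
$$
Here ``affine'' means that consecutive Spin$^c$ structures differ by a fixed generator $\kappa$ of $H^2(Y)$. Put $D(j)=d(Y,\frac{p+1}2+j)$ for $j\in\Z/p\Z$. Then
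\begin{equation}\label{eq:D}
D(\pm j)=\frac{j^2}{2p}-\frac{1+(-1)^i}4-2t_{\lfloor i/2\rfloor},\qquad 0\le j\le\frac{p-1}2,\quad i=\frac{p+1}2-j.
\end{equation}

\begin{lem}\label{lem:D}
We have $D(j)=d(Y,\s_0+j\kappa)$, and the function $D$ determines $\Delta_K$. Moreover,
\begin{enumerate}
\item[\rm(a)] $|D(j)-D(j-1)|\le\frac32-\frac1{2p}$ for all $j$;
\item[\rm(b)] $D(1)-D(0)\equiv\frac12+\frac1{2p}\pmod 1$;
\item[\rm(c)] $D(0)\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{eq:D}), $2pD(j)\equiv j^2\pmod p$. If $\s_0$ has label $\frac{p+1}2+j_0$, conjugation gives $D(j_0+1)=D(j_0-1)$. Hence $4j_0\equiv0$, so $j_0\equiv0\pmod p$. Since $g\le\frac{p+1}4$, every nonzero $t_i$ occurs in (\ref{eq:D}), so $D$ determines $\Delta_K$.

For $1\le j\le\frac{p-1}2$, it follows from (\ref{eq:t}) and (\ref{eq:D}) that
$$
D(j)-D(j-1)-\frac{2j-1}{2p}\in\Big\{\frac12,\,-\frac12,\,-\frac32\Big\}.
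$$
This gives (b). It also gives (a), because $D$ is even and $D(\frac{p+1}2)=D(\frac{p-1}2)$. Part (c) is clear from (\ref{eq:D}).
\end{proof}

Now let $P$ be the boundary of a positive definite plumbing along a star-shaped tree with all weights at least $2$. The intersection lattice $\Lambda$ has the vertices as a basis. The square of a vertex is its weight, and two distinct vertices pair to $-1$ if they are adjacent and to $0$ otherwise. Let $\Lambda^*\subset\Lambda\otimes\mathbb Q$ be the dual lattice, and let $\{w^*\}$ be the basis dual to the vertices $\{w\}$. We write $|v|^2=v\cdot v$.

A vector $c\in\Lambda^*$ is {\it characteristic} if $c\cdot f\equiv|f|^2\pmod2$ for all $f\in\Lambda$. The Spin$^c$ structures on $P$ are the classes $[c]$ of characteristic vectors modulo $2\Lambda$, and conjugation is $c\mapsto-c$. The class of $v$ in $H^2(P)=\Lambda^*/\Lambda$ acts by $c\mapsto c+2v$. Reversing the orientation in \cite[Corollary~1.5]{OSzPlumb}, we have
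\begin{equation}\label{eq:Plumb}
d(P,\s)=\min_{[c]=\s}\frac{|c|^2-\operatorname{rank}\Lambda}4.
\end{equation}
Since $|c+2f|^2-|c|^2=4(c\cdot f+|f|^2)$, the numbers being minimized are all congruent modulo $2$.

\section{The strategy of the proof}\label{sect:Strat}

A spherical space form with noncyclic fundamental group is Seifert fibered over $S^2$, with multiplicities $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$; see \cite{Orlik}. Two even multiplicities make $|H_1|$ even. So only the multiplicities $(2,3,r)$ with $r=3$ or $5$ concern us. These are the {\bf T}- and {\bf I}-type manifolds.

Put $(\alpha_1,\alpha_2,\alpha_3)=(2,3,r)$. With one of its orientations, such a manifold is the boundary $P$ of a positive definite plumbing with a central vertex $o$ of weight $e$ and three legs. The weights on the $i$th leg, read outward from $o$, are the entries of the negative continued fraction of $\alpha_i/\beta_i$, where $0<\beta_i<\alpha_i$. Thus the possible legs are
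$$
\begin{array}{ll}
\alpha_i=2: & (2),\\
\alpha_i=3: & (3),\ (2,2),\\
\alpha_i=5: & (5),\ (3,2),\ (2,3),\ (2,2,2,2).
\end{array}
$$
The Euler number $e-\sum\beta_i/\alpha_i$ is positive, so $e\ge2$. The order of $H_1(P)$ is
\begin{equation}\label{eq:p}
p=6r\Big(e-\frac12-\frac{\beta_2}3-\frac{\beta_3}r\Big).
\end{equation}

\begin{lem}\label{lem:Unique}
The weighted tree is determined by $p$, and $r=3$ if and only if $3\mid p$. We have $e=2$ if and only if
$$p\in\{1,3,7,9,11,13,15,17,19,23,29\}.$$
If $e\ge3$, then $p\ge21$.
\end{lem}

\begin{proof}
For $r=3$, we have $p=18e-9-6(\beta_2+\beta_3)$. This is divisible by $3$, and its residue modulo $9$ determines the unordered pair $\beta_2,\beta_3$. For $r=5$, we have $p=30e-15-10\beta_2-6\beta_3$. This is prime to $3$, and its residues modulo $3$ and $5$ determine $\beta_2$ and $\beta_3$. The other claims follow by substitution.
\end{proof}

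In Sections~\ref{sect:Large} and~\ref{sect:Small} we work under the following assumption.
\begin{itemize}
\item[$(*)$] The knot $K$ has genus at least $2$, and $Y=S^3_K(p/2)\cong\varepsilon P$, where $p>0$ is odd, $\varepsilon=\pm1$, and $P$ is as above.
\end{itemize}
Propositions~\ref{prop:Large} and~\ref{prop:Small} together say that $p$ must then be one of the ten numerators in Theorem~\ref{thm:Main}, and that $p$ determines both $\Delta_K$ and the oriented manifold $Y$. Because of this uniqueness, we never have to compute the Alexander polynomials of the cable knots.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We first check the last column of the table. By Moser \cite{Moser}, the $\frac pq$ surgery on $T(k,l)$, for $\frac pq\ne kl$, is Seifert fibered with multiplicities $k,l,|klq-p|$ and Euler number $\frac p{kl(klq-p)}$. By Gordon \cite{Gordon}, if $p=2mn\pm1$, then the $\frac p2$ surgery on $[m,n;k,l]$ is the $\frac p{2n^2}$ surgery on $T(k,l)$. This accounts for the six rows with cables of the trefoil. The other four rows are the surgeries on $T(5,2)$ with slopes $\frac{17}2,\frac{23}2,\frac{77}8,\frac{83}8$. All ten manifolds are of {\bf T}- or {\bf I}-type. By Lemma~\ref{lem:Unique}, the four surgeries on $T(5,2)$ agree up to orientation with the listed trefoil surgeries, and the signs of the Euler numbers give the listed orientations. In particular, each $K'$ satisfies $(*)$ with its listed slope.

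Now let $K$ be as in the theorem. The group $\pi_1(S^3_K(p/2))$ is not cyclic \cite{CGLS}, so the manifold is of {\bf T}- or {\bf I}-type. A genus one knot with an L-space surgery is a trefoil \cite{Gh}, so $K$ has genus at least $2$. Thus $K$ satisfies $(*)$. By Propositions~\ref{prop:Large} and~\ref{prop:Small}, the slope $p/2$ is in the table. Applying the propositions to $K'$ as well, we get $S^3_K(p/2)\cong S^3_{K'}(p/2)$ and $\Delta_K=\Delta_{K'}$. Hence the two knots have the same knot Floer homology.
\end{proof}

\section{The case when $e\ge3$}\label{sect:Large}

Throughout this section we assume $(*)$ and $e\ge3$. Our goal is the following.

\begin{prop}\label{prop:Large}
Either $p\in\{59,61\}$, or
$$p\in\{43,45,51,53,77,83,103,113\}.$$
In the second case, $p$ determines $\varepsilon$ and $\Delta_K$.
\end{prop}

Since $e\ge3$, the weight of each vertex of the tree is at least its valence. Add a new vertex $\infty$, and join each old vertex to it by enough edges to make the valence equal to the weight. Call the resulting graph $\Gamma$. The three legs extend to three internally disjoint paths from $o$ to $\infty$, so any two vertices of $\Gamma$ lie on a common cycle.

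We regard a vector $f=\sum f(w)\,w\in\Lambda\otimes\mathbb R$ as a function on the vertices of $\Gamma$ with $f(\infty)=0$. Then $\Lambda$ consists of the integer valued functions, and $w^*\cdot f=f(w)$, where we set $\infty^*=0$. Orient the edges in any way, and let $\nabla f$ be the increment of $f$ along an edge. By construction,
$$
f\cdot f'=\sum_{\text{edges}}\nabla f\,\nabla f'.
$$
We also put $\|f\|_1=\sum_{\text{edges}}|\nabla f|$.

Identify $H^2(Y)$ with $\Lambda^*/\Lambda$, and fix a {\it shortest} vector $v\in\Lambda^*$ representing the generator $\kappa$.

\begin{lem}\label{lem:Distinct}
The function $v$ takes distinct values at distinct vertices of $\Gamma$.
\end{lem}

\begin{proof}
Suppose that $v(w)=v(w')$ with $w\ne w'$. Then $z=w^*-w'^*\ne0$ pairs integrally with $\Lambda+\Z v=\Lambda^*$, so $z$ is integer valued. Each path from $w$ to $w'$ therefore contributes at least $z(w)-z(w')=|z|^2$ to the sum $\sum(\nabla z)^2=|z|^2$. This is absurd, since there are two such paths with no common edge.
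\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:Short}
We have $|v|^2=\frac12+\frac{\varepsilon}{2p}$ and $\|v\|_1\le2$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:Key}
|v|^2\ \le\ \|v\|_1-|v|^2\ \le\ \frac32-\frac1{2p}.
\end{equation}

Orient the edges so that $\nabla v>0$, and define $c\in\Lambda^*$ by $c\cdot f=\sum\nabla f$. For $f\in\Lambda$ we have $c\cdot f\equiv|f|^2\pmod 2$ and $c\cdot f\le|f|^2$. So $c$ is characteristic and $|c-2f|^2\ge|c|^2$, which means that $c$ attains the minimum in (\ref{eq:Plumb}). Hence
$$
d(P,[c])-d(P,[c-2v])\ge\frac{|c|^2-|c-2v|^2}4=\|v\|_1-|v|^2.
$$
Lemma~\ref{lem:D}(a) now gives the second inequality in (\ref{eq:Key}).

For the first inequality, we decompose $v$ into level sets. Let $\theta$ be a real number that is not a value of $v$. Let $f_\theta\in\Lambda$ be the indicator function of $\{v>\theta\}$ if $\theta>0$, and minus the indicator function of $\{v<\theta\}$ if $\theta<0$. Then $|f_\theta|^2$ counts the edges along which $v$ crosses the level $\theta$, so
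$$
v=\int_{\mathbb R} f_\theta\,d\theta,\qquad \|v\|_1=\int_{\mathbb R}|f_\theta|^2\,d\theta.
$$
As $v$ is shortest in its class, $|v-f_\theta|^2\ge|v|^2$, that is,
\begin{equation}\label{eq:Level}
2v\cdot f_\theta\le|f_\theta|^2.
\end{equation}
Integrating gives $2|v|^2\le\|v\|_1$, which completes the proof of (\ref{eq:Key}).

A characteristic vector $c_0$ representing $\s_0$ lies in $\Lambda$, because $[c_0]=[-c_0]$. By (\ref{eq:Plumb}) and Lemma~\ref{lem:D}(b),
$$
|v|^2\equiv c_0\cdot v+|v|^2\equiv\varepsilon\big(D(1)-D(0)\big)\equiv\frac12+\frac\varepsilon{2p}\pmod1.
$$
So $|v|^2=\frac12+\frac\varepsilon{2p}$, unless $\varepsilon=-1$ and both inequalities in (\ref{eq:Key}) are equalities.

In this exceptional case, (\ref{eq:Level}) is an equality for every $\theta$, so every $|f_\theta|^2$ is even. By Lemma~\ref{lem:Distinct}, each basis vector $w$ equals $f_\theta-f_{\theta'}$, with $\theta$ just below $v(w)$ and $\theta'$ just above it. Hence $\Lambda$ is even, and we may take $c_0=0$. Then $D(0)=-d(P,\s_0)=\frac14\operatorname{rank}\Lambda>0$, contrary to Lemma~\ref{lem:D}(c).

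This proves the formula for $|v|^2$, and $\|v\|_1\le2$ follows from (\ref{eq:Key}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Large}]
Suppose that $f\in\Lambda$ has $|\nabla f|\le1$ on every edge and $\nabla f=0$ on some edge. Since $\nabla v$ never vanishes, $f\cdot v<\|v\|_1\le2$, so $f\cdot v\le1$. We apply this to $\pm o$, to the sum $\mathbf 1$ of all the basis vectors, and to $w-o$ for a leg vertex $w$ not adjacent to $o$. In each case $\nabla f$ vanishes on one of the two edges meeting the leg $(2)$. We obtain
\begin{equation}\label{eq:Test}
|v\cdot o|\le1,\qquad v\cdot\mathbf 1\le1,\qquad v\cdot(w-o)\le1\ \text{ for such }w.
\end{equation}

Let $\Lambda_i$ be the sublattice spanned by the $i$th leg. It has determinant $\alpha_i$. The three $\Lambda_i$ and $o^*$ are mutually orthogonal, and $|o^*|^2=6r/p$ by Cramer's rule. Write
$$
v=x\,o^*+v_1+v_2+v_3,\qquad v_i\in\Lambda_i^*.
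$$
Since $\alpha_iv_i\in\Lambda_i$, both $|v_i|^2$ and $v_i\cdot o$ lie in $\frac1{\alpha_i}\Z$. Pairing with $o$ gives $x=v\cdot o-\sum v_i\cdot o$. Pairing with $o^*$ gives $6rx/p=v(o)$, so $x\ne0$ by Lemma~\ref{lem:Distinct}. Lemma~\ref{lem:Short} now reads
\begin{equation}\label{eq:Norm}
p\Big(\frac12-\sum_i|v_i|^2\Big)=6rx^2-\frac\varepsilon2.
\end{equation}
As $p\ge21$, we have $|v|^2\le\frac{11}{21}<\frac13+\frac15$. So at most one $v_i$ is nonzero.

If all the $v_i$ vanish, then $x=v\cdot o=\pm1$ by (\ref{eq:Test}), and $p=12r-\varepsilon$. This is prime to $3$, so $r=5$ and $p\in\{59,61\}$.

Otherwise, let $v_i$ be the nonzero component. Then $x$ is a nonzero element of $\frac1{\alpha_i}\Z$, so $6rx^2\ge\frac65$. Thus (\ref{eq:Norm}) forces $|v_i|^2<\frac12$, and $|v_i|^2$ is $\frac13$, $\frac15$ or $\frac25$. The value $\frac15$ would give $3p=12(5x)^2-5\varepsilon$, which is impossible modulo $3$.

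The nonzero dual vectors of the legs $(2,2)$ and $(2,2,2,2)$ have square at least $\frac23$ and $\frac45$, respectively. For the leg $(3)$, the leg $(5)$, and the legs $(3,2)$ and $(2,3)$, the squares of the dual vectors are, respectively,
$$
\frac{k^2}3,\qquad\frac{k^2}5,\qquad\frac{k^2+(k+l)^2+2l^2}5,
$$
where $k$ is the pairing with the vertex of odd weight and $l$ is the pairing with the vertex of weight $2$. So the leg is $(3)$, $(3,2)$ or $(2,3)$, with $k=\pm1$ and, in the last two cases, $l=0$. After changing the signs of $v$ and $\kappa$ if necessary, we have
$$v=w^*+m\,o^*,$$
where $w$ is the vertex of weight $3$ on this leg and $m=v\cdot o$. By (\ref{eq:Test}), either $m=0$, or $m=-1$ and $w$ is adjacent to $o$.

The number $x-m=-v_i\cdot o$ is the coefficient in $v_i$ of the first vertex of the leg. It equals $\frac13$, $\frac25$ and $\frac15$ for the legs $(3)$, $(3,2)$ and $(2,3)$. Solving (\ref{eq:Norm}) for $p$, we get:
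\begin{center}
\begin{tabular}{|c|r|r|c|c|}
\hline
leg & $m$ & $x$ & $p$ & values of $p$\\
\hline
$(3)$ & $0$ & $1/3$ & $4r-3\varepsilon$ & $9,\ 15,\ 17,\ 23$\\
$(2,3)$ & $0$ & $1/5$ & $12-5\varepsilon$ & $7,\ 17$\\
\hline
$(3)$ & $-1$ & $-2/3$ & $16r-3\varepsilon$ & $45,\ 51,\ 77,\ 83$\\
$(3,2)$ & $0$ & $2/5$ & $48-5\varepsilon$ & $43,\ 53$\\
$(3,2)$ & $-1$ & $-3/5$ & $108-5\varepsilon$ & $103,\ 113$\\
\hline
\end{tabular}
\end{center}
The first two rows do not occur, since they have $e=2$ by Lemma~\ref{lem:Unique}.

The remaining eight values are distinct, so $p$ determines the row and $\varepsilon$. It also determines the tree, and hence $v$, up to sign and the interchange of two identical legs. Such an interchange is an isometry of $\Lambda$. By (\ref{eq:Plumb}), the function $D(j)=\varepsilon\,d(P,\s_0+j\kappa)$ therefore depends only on $p$. By Lemma~\ref{lem:D}, so does $\Delta_K$.
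\end{proof}

\begin{rem}
If the edges of $\Gamma$ are unit resistors, each vector in the table is the potential of a unit current between the ends of an edge, and $|v|^2$ is the effective resistance between those ends. This edge plays the role of the unknotting crossing in McCoy's theorem \cite{McUnknot}. For the relation between resistance and crossing changes, see for example \cite{Lee}. Neither result is used here.
\end{rem}

\section{The case when $p$ is small}\label{sect:Small}

It remains to treat the trees with $e=2$ and the two values of $p$ left over from Section~\ref{sect:Large}.

\begin{prop}\label{prop:Small}
Assume $(*)$, and suppose that $e=2$ or $p\in\{59,61\}$. Then $Y\cong-\T(17/2)$ or $Y\cong\T(23/3)$, and $\Delta_K=\Delta_{T(5,2)}$.
\end{prop}

\begin{proof}
The Casson--Walker invariant $\lambda$ changes sign with the orientation. By \cite[Theorem~2.8]{BL}, every knot $J\subset S^3$ satisfies
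$$
2p\,\lambda(S^3_J(p/q))=q\,\Delta_J''(1)-p\,s(q,p),
$$
where $s(q,p)$ is the Dedekind sum.

By (\ref{eq:t}) we have $p\ge7$, so Lemma~\ref{lem:Unique} leaves the eleven values of $p$ in the table below. For each of them we list a $q$ with $|p-6q|\in\{3,5\}$. Then $Y\cong\pm\T(p/q)$, again by Lemma~\ref{lem:Unique}. Since $\Delta''_{T(3,2)}(1)=2$, the number $2\Delta_K''(1)$ equals
$$
N_\pm=p\,s(2,p)\pm\big(2q-p\,s(q,p)\big),
$$
with the same sign. Dedekind reciprocity gives $p\,s(2,p)=(p-1)(p-5)/24$ and
$$
p\,s(q,p)=\frac{(1+\zeta)p}4-\frac{\zeta(q^2+1)}{10}+\zeta p\,s(q,5)\qquad\text{if }p=6q+5\zeta,\ \zeta=\pm1.
$$
Here $s(q,5)=\frac15,0,0,-\frac15$ for $q\equiv1,2,3,4\pmod5$. The values are:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{|c|ccccccccccc|}
\hline
$p$ & 7 & 9 & 11 & 13 & 15 & 17 & 19 & 23 & 29 & 59 & 61\\
$q$ & 2 & 2 & 1 & 3 & 2 & 2 & 4 & 3 & 4 & 9 & 11\\
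\hline
$p\,s(2,p)$ & $\frac12$ & $\frac43$ & $\frac52$ & 4 & $\frac{35}6$ & 8 & $\frac{21}2$ & $\frac{33}2$ & 28 & $\frac{261}2$ & 140\\
$p\,s(q,p)$ & $\frac12$ & $\frac43$ & $\frac{15}2$ & 1 & $\frac{35}6$ & 8 & $\frac{11}2$ & $\frac{21}2$ & 7 & $\frac{19}2$ & 0\\
\hline
$N_+$ & 4 & 4 & $-3$ & 9 & 4 & 4 & 13 & {\bf 12} & 29 & 139 & 162\\
$N_-$ & $-3$ & $-\frac43$ & 8 & $-1$ & $\frac{23}3$ & {\bf 12} & 8 & 21 & 27 & 122 & 118\\
\hline
\end{tabular}
\end{center}

On the other hand,
$$2\Delta_K''(1)=4\sum_{j\ge1}j^2a_j=4(t_0+2t_1+2t_2+\cdots),$$
and $t_0\ge t_1\ge1$ because $g\ge2$. So this number is a multiple of $4$ and is at least $12$. Only the two bold entries qualify. They correspond to $-\T(17/2)$ and $\T(23/3)$, and they force $t_0=t_1=1$ and $t_i=0$ for $i\ge2$. These are the $t_i$ of $T(5,2)$.
\end{proof}

\end{document}
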